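\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ganz}{\overline{X}}
\newcommand{\rand}{\partial X}
\newcommand{\bs}{\mathcal{B}}
\newcommand{\radlim}{L_\Gamma^{\mathrm{rad}}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Gr}{Gr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{main}{Main Theorem}

\title[Hopf--Tsuji--Sullivan dichotomy in rank one]{A short proof of the Hopf--Tsuji--Sullivan dichotomy for rank one manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 37D40; Secondary: 37A40, 20F67.}
\keywords{Hopf--Tsuji--Sullivan dichotomy, conformal densities, rank one manifolds.}

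\begin{document}

\begin{abstract}
Let $\Gamma$ be a non-elementary discrete group of isometries of a Hadamard manifold $X$, containing a strong rank one element. Link and Picaud proved that the geodesic flow of $X/\Gamma$ is conservative and ergodic if the Poincar\'e series diverges, and dissipative and non-ergodic otherwise. We give a short self-contained proof. It rests on two first moment inequalities, and needs no lower bound for the measure of shadows, no differentiation theorem, no second moment estimate and no ergodic theorem.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Problem, background and result}

Let $X$ be a Hadamard manifold with a base point $o$, let $\Gamma$ be a non-elementary discrete group of isometries of $X$, and put $M=X/\Gamma$. The group is called \emph{divergent} or \emph{convergent} according to the behavior of the Poincar\'e series
\[
P(s)=\sum_{\gamma\in\Gamma}\e^{-s\,d(o,\gamma o)}
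\]
at its critical exponent $\delta(\Gamma)$. A conformal density of dimension $\delta(\Gamma)$, as constructed by Patterson \cite{Pat} and Sullivan \cite{Sul}, determines a measure $m_\Gamma$ on the unit tangent bundle $SM$ which is invariant under the geodesic flow. In non-positive curvature this measure is due to Knieper \cite{Kni}.

The Hopf--Tsuji--Sullivan dichotomy says that the Poincar\'e series decides the ergodic behavior of $m_\Gamma$. It goes back to \cite{Hopf,Tsu,Sul} in constant curvature, and Roblin \cite{Rob} treats CAT$(-1)$ spaces. We are concerned with the following version, due to Link and Picaud \cite{LP}. An isometry is \emph{strong rank one} if it translates a geodesic which carries no non-zero perpendicular parallel Jacobi field.

\begin{main}
Assume that $\Gamma$ contains a strong rank one isometry. If $\Gamma$ is convergent, the geodesic flow on $(SM,m_\Gamma)$ is completely dissipative and non-ergodic. If $\Gamma$ is divergent, it is completely conservative and ergodic.
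\end{main}

We prove the complete statement \cite[Theorem~7.2]{LP}, which includes the zero--one law for the radial limit set and allows $\Gamma$ to have torsion; see Theorem~\ref{HTS}. The result has been extended to Hadamard spaces by Link \cite{Link}, and to groups with a contracting element by Coulon \cite{Cou1,Cou2} and, for the part on the radial limit set, by Yang \cite{Yang}. Our aim is a simpler proof, and we do not address these extensions.

\subsection{Structure of the proof and comments}

The proof in \cite{LP} follows Roblin's scheme, as do many later versions (see for instance \cite{Link,BCZZ}). It establishes a shadow lemma with two parameters and a differentiation theorem for shadows. It then estimates double and triple intersections in order to use a converse of the Borel--Cantelli lemma. Finally it applies Hopf's ratio ergodic theorem with a specially constructed weight. We replace all of this by three steps.

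\begin{enumerate}
\item[\textbf{1)}] If the non-radial points have positive measure, they contain a set $B$ of positive measure whose translates $\gamma B$ have bounded overlap, as $\gamma$ runs through a set of which finitely many translates cover $\Gamma$. Adding up their measures bounds the Poincar\'e series (Proposition~\ref{divergent}). This gives full measure to the radial limit set at once, so no separate zero--one law is needed.

\item[\textbf{2)}] Follow an orbit until it has spent time $n$ in a set $A$. The time it has spent meanwhile in another set $B$ has integral at most $n\,m_\Gamma(B)$ over $A$ (Lemma~\ref{kac}). With $B$ a large compact set, this gives conservativity.

\item[\textbf{3)}] The same inequality, with $B$ a set of small measure, gives ergodicity (Proposition~\ref{ergodic}). If an invariant set separates two asymptotic orbits, then at every late return of either orbit to a fixed box, one of the two lies in the small set $B$ discarded in Lusin's theorem. By 2) this is rare.
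\end{enumerate}

Apart from elementary comparison geometry, we quote only two lemmas from Ballmann's book \cite{Bal}, stated in Lemma~\ref{ballmann}. From measure theory we use Fubini's theorem, Fatou's lemma and inner regularity.

Several of the ideas have earlier sources. The closest precedent for step 1) is Tukia's proof for Kleinian groups \cite{Tuk}, which also avoids the geodesic flow. It was adapted to Gromov hyperbolic spaces in \cite[Section~3]{MYJ}, by way of inclusion relations between shadows. Our overlap count imitates the last exit decomposition for transient Markov chains. The inequality in step 2) is a variant of Kac's formula \cite{Kac}.

Step 3) is a form of Hopf's argument. Its version with Lusin's theorem is standard for finite measures, where Birkhoff's theorem supplies the frequencies of visits \cite[Section~9.5]{EW}. Coud\`ene \cite{Coud} gives a general Hopf argument for conservative systems. For hyperbolic groups, Bader and Furman \cite{BF} replace the ergodic theorem by Lebesgue differentiation. Lemma~\ref{asymptotic} is a reformulation of \cite[Proposition~4.1]{Kni}, and we include its proof. Our contribution is the overlap count in 1), and the observation that 2) suffices for Hopf's argument in infinite measure.

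Section~\ref{prelim} contains the definitions and Section~\ref{geometry} the geometric facts. The three steps occupy Sections~\ref{radial}, \ref{dynamics} and~\ref{hopf}.

\section{Preliminaries and notation}\label{prelim}

Let $\ganz=X\cup\rand$ be the geometric compactification. The \emph{limit set} of $\Gamma$ is $L_\Gamma=\overline{\Gamma o}\cap\rand$, and non-elementary means that $L_\Gamma$ is infinite. We write $|\gamma|=d(o,\gamma o)$, and $[x,\eta)$ for the ray from $x\in X$ to $\eta\in\rand$. A unit vector $v\in SX$ has foot point $pv$ and defines the geodesic $\sigma_v(t)=p(g^tv)$, with end points $v^\pm=\sigma_v(\pm\infty)$. Its image in $SM=SX/\Gamma$ is $\bar v$, and the flow on $SM$ is again denoted by $g^t$.

We use the following standard facts \cite[Chapters~I and~II]{Bal}. The distance $d(\sigma(t),\sigma'(t))$ between two asymptotic rays is non-increasing in $t$. Two distinct geodesics with the same end points bound a flat strip. In particular, a geodesic without a non-zero perpendicular parallel Jacobi field, called \emph{strong rank one}, is the only one joining its end points. The Busemann function
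\[
\bs_\eta(x,y)=\lim_{z\to\eta}\bigl(d(x,z)-d(y,z)\bigr)
\]
is continuous in $(\eta,x,y)$, is a cocycle in $(x,y)$, and satisfies $|\bs_\eta(x,y)|\le d(x,y)$ and $\bs_{v^+}(pv,pg^tv)=t$.

Fix $\delta\ge0$ and a \emph{$\Gamma$-invariant conformal density of dimension $\delta$}. This is a family $(\mu_x)_{x\in X}$ of non-zero finite measures on $L_\Gamma$ such that
\[
\gamma_*\mu_x=\mu_{\gamma x},\qquad \frac{\mathrm d\mu_x}{\mathrm d\mu_o}(\eta)=\e^{\delta\bs_\eta(o,x)}.
\]
The Main Theorem is the case $\delta=\delta(\Gamma)$. We put $\mu=\mu_o$ and normalize so that $\mu(\rand)=1$. For $\gamma\in\Gamma$ and a Borel set $B\subset\rand$,
\begin{equation}\label{translate}
\mu(\gamma B)=\mu_{\gamma^{-1}o}(B)\ge\e^{-\delta|\gamma|}\mu(B).
\end{equation}
In particular $\Gamma$ preserves the null sets and the support of $\mu$.

Let $\partial^2X$ be the set of pairs $(\xi,\eta)$ of boundary points which are joined by a geodesic. The union $(\xi\eta)$ of these geodesics is convex, and carries a Riemannian volume $\vol_{(\xi\eta)}$ in its own dimension. The Gromov product $\Gr_o(\xi,\eta)=\frac12(\bs_\xi(o,z)+\bs_\eta(o,z))$ does not depend on $z\in(\xi\eta)$, and lies between $0$ and $d(o,(\xi\eta))$. Knieper's measure on $SX$ is
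\[
m(E)=\int_{\partial^2X}\vol_{(\xi\eta)}\{pv: v\in E,\ v^-=\xi,\ v^+=\eta\}\;\e^{2\delta\Gr_o(\xi,\eta)}\dd\mu(\xi)\dd\mu(\eta).
\]
It is invariant under $\Gamma$ and under the flow. It is finite on compact sets, because the part of $(\xi\eta)$ within distance $R$ of $o$ is the image of a subset of a Euclidean ball of radius $2R$ under an exponential map whose Lipschitz constant is bounded in terms of $R$. The flow invariant measure $m_\Gamma$ on $SM$ is defined by
\begin{equation}\label{quotient}
\int_{SX}\phi\dd m=\int_{SM}\sum_{\gamma\in\Gamma}\phi(\gamma v)\dd m_\Gamma(\bar v)\qquad(\phi\ge0\text{ Borel}).
\end{equation}
By construction, the vectors whose pair of end points lies in a given $(\mu\otimes\mu)$-null set form a null set. We use this without further comment.

A Borel set $A\subset SM$ is \emph{wandering} if $\int_\RR\chi_A(g^tu)\dd t<\infty$ for almost every $u\in A$. The flow is \emph{completely conservative} if all wandering sets are null. It is \emph{completely dissipative} if countably many wandering sets cover $SM$ up to a null set. It is \emph{ergodic} if every invariant Borel set is null or conull.

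\section{Geometry near a rank one axis}\label{geometry}

From now on $h\in\Gamma$ is a strong rank one isometry, with axis $\sigma$ and fixed points $h^\pm=\sigma(\pm\infty)$. Nothing in the theorem depends on the base point, so we take $o=\sigma(0)$. As $\sigma$ bounds no flat strip, Ballmann's lemmas take the following form.

\begin{lemma}[{\cite[Lemmas~III.3.1 and~III.3.3]{Bal}}]\label{ballmann}\leavevmode
\begin{enumerate}
\item[(a)] There are disjoint open neighborhoods $U$ of $h^-$ and $V$ of $h^+$ in $\ganz$ such that every point of $U$ is joined to every point of $V$ by a geodesic segment, ray or line, and each of these contains a point at distance less than $1$ from $o$.
\item[(b)] As $n\to\infty$, we have $h^nx\to h^+$ for $x\in\ganz\setminus\{h^-\}$, and $h^{-n}x\to h^-$ for $x\in\ganz\setminus\{h^+\}$.
\end{enumerate}
\end{lemma}

Put $U_\infty=U\cap\rand$, $V_\infty=V\cap\rand$ and $\Sigma=U_\infty\times V_\infty$. After shrinking $U$ and $V$, \emph{every geodesic with end points in $\Sigma$ is strong rank one}. Otherwise there would be geodesics with end points tending to $(h^-,h^+)$, each carrying a perpendicular parallel Jacobi field of norm one. By (a) a subsequence would converge to a geodesic from $h^-$ to $h^+$, that is, to $\sigma$, and $\sigma$ would carry such a field too. We fix $U$ and $V$ with this property.

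For $(\xi,\eta)\in\Sigma$ and $s\in\RR$ there is thus exactly one vector $v=v(\xi,\eta,s)$ with end points $(\xi,\eta)$ and $\bs_\eta(o,pv)=s$. In these coordinates the flow translates $s$, and
\begin{equation}\label{product}
\mathrm dm=\e^{2\delta\Gr_o(\xi,\eta)}\dd\mu(\xi)\dd\mu(\eta)\dd s\ \ge\ \mathrm d\mu(\xi)\dd\mu(\eta)\dd s .
\end{equation}

\begin{lemma}\label{cover}
Finitely many $\Gamma$-translates of $U$ cover $\ganz$, and the same holds for $V$. Moreover $V\cap\supp\mu$ is infinite.
\end{lemma}

\begin{proof}
We first show that the orbit $\Gamma h^+$ is infinite. Suppose that $\gamma\in\Gamma$ fixes $h^+$. Then $\gamma\sigma$ is asymptotic to $\sigma$, so $|h^{-n}\gamma h^n|=d(h^no,\gamma h^no)\le|\gamma|$ for all $n\ge0$. By discreteness two of the elements $h^{-n}\gamma h^n$ coincide, so $\gamma$ commutes with a positive power of $h$. Hence $\gamma$ fixes $h^-$ as well and preserves $\sigma(\RR)$. If $\Gamma h^+$ were finite, $\Gamma o$ would therefore lie on finitely many geodesics, and $L_\Gamma$ would be finite. In the same way $\Gamma h^-$ is infinite.

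By Lemma~\ref{ballmann}(b) the sets $h^nU$ cover $\ganz\setminus\{h^+\}$. Since $\Gamma$ moves $h^+$, the translates of $U$ cover $\ganz$, and finitely many suffice by compactness. The same argument applies to $V$. Finally $\supp\mu$ is non-empty, closed and invariant, so it contains $h^+$ or $h^-$ by (b). It is thus infinite, and so is its intersection with $V$.
\end{proof}

It follows that every invariant Borel subset of $\rand$ of positive measure meets both $U$ and $V$ in sets of positive measure. In particular $\mu(U_\infty)\mu(V_\infty)>0$, and $m_\Gamma\ne0$.

\section{The measure of the radial limit set}\label{radial}

For $c>0$ and $\eta\in\rand$ let
\[
N_c(\eta)=\#\bigl\{\gamma\in\Gamma:\ d\bigl(\gamma o,[o,\eta)\bigr)<c\bigr\}.
\]
The \emph{radial limit set} $\radlim$ consists of the points $\eta$ with $N_c(\eta)=\infty$ for some $c$. It is a Borel set, and it is $\Gamma$-invariant because asymptotic rays stay at bounded distance. The first statement is the classical easy half of the dichotomy.

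\begin{proposition}\label{convergent}
If $P(\delta)<\infty$, then $\mu(\radlim)=0$.
\end{proposition}

\begin{proof}
Fix $c>0$. On the set $S_\gamma=\{\eta: d(\gamma o,[o,\eta))<c\}$ we have $\bs_\eta(o,\gamma o)\ge|\gamma|-2c$, so $1\ge\mu_{\gamma o}(S_\gamma)\ge\e^{\delta(|\gamma|-2c)}\mu(S_\gamma)$. Hence $\int N_c\dd\mu=\sum_\gamma\mu(S_\gamma)\le\e^{2\delta c}P(\delta)$, and $N_c$ is finite almost everywhere.
\end{proof}

\begin{proposition}\label{divergent}
If $P(\delta)=\infty$, then $\mu(\radlim)=1$.
\end{proposition}

\begin{proof}
Suppose that the invariant set $\rand\setminus\radlim$ has positive measure. Then so does its intersection with $V$, and there is $k\in\NN$ such that
\[
B=\{\eta\in V_\infty: N_2(\eta)\le k\}
\]
has positive measure. Let $\Gamma_U=\{\gamma\in\Gamma:\gamma^{-1}o\in U\}$. We claim that every $\zeta\in\rand$ lies in $\gamma B$ for at most $k$ elements $\gamma\in\Gamma_U$.

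For each such $\gamma$ we have $\gamma^{-1}o\in U$ and $\gamma^{-1}\zeta\in V$. By Lemma~\ref{ballmann}(a), the ray $[o,\zeta)$ contains a point $x_\gamma$ with $d(x_\gamma,\gamma o)<1$. Among these elements choose $\alpha$ with $x_\alpha$ closest to $o$, which is possible by discreteness. All the points $x_\gamma$ lie on $[x_\alpha,\zeta)$, and every point of this ray is at distance less than $1$ from $[\alpha o,\zeta)$. Thus all the points $\gamma o$ are at distance less than $2$ from $[\alpha o,\zeta)$. Applying $\alpha^{-1}$, we see that there are at most $N_2(\alpha^{-1}\zeta)$ elements $\gamma$. Since $\alpha^{-1}\zeta\in B$, the claim follows.

The claim and \eqref{translate} give
\[
\mu(B)\sum_{\gamma\in\Gamma_U}\e^{-\delta|\gamma|}\le\sum_{\gamma\in\Gamma_U}\mu(\gamma B)\le k .
\]
By Lemma~\ref{cover} there is a finite set $\Lambda\subset\Gamma$ with $\ganz=\bigcup_{\beta\in\Lambda}\beta U$. Every $\gamma\in\Gamma$ then satisfies $\gamma\beta\in\Gamma_U$ for some $\beta\in\Lambda$. As $|\gamma|\ge|\gamma\beta|-|\beta|$, we get $P(\delta)\le k\,\mu(B)^{-1}\sum_{\beta\in\Lambda}\e^{\delta|\beta|}<\infty$, a contradiction.
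\end{proof}

\section{Recurrence properties of the geodesic flow}\label{dynamics}

The compact sets $\{\bar v: d(pv,\Gamma o)\le c\}$, $c\in\NN$, exhaust $SM$. Hence the definition of $\radlim$ can be restated as follows:
\begin{equation}\label{radialtime}
v^+\in\radlim\iff\int_0^\infty\chi_K(g^t\bar v)\dd t=\infty\ \text{ for some compact }K\subset SM.
\end{equation}
The same holds for $v^-$ and negative times.

\begin{proposition}\label{dissipative}
If $\mu(\radlim)=0$, the flow is completely dissipative and non-ergodic.
\end{proposition}

\begin{proof}
Almost every vector has two non-radial end points. By \eqref{radialtime} every compact set is wandering, so the flow is completely dissipative.

Since $V\cap\supp\mu$ is infinite, $V_\infty$ contains pairwise disjoint open sets $V_1,V_2,\dots$ of positive measure. By \eqref{product}, each of the invariant sets $E_j=\{\bar v:(v^-,v^+)\in U_\infty\times V_j\}$ has positive measure. If the flow were ergodic they would all be conull, and some $v$ with two non-radial end points would satisfy $\bar v\in\bigcap_jE_j$. Choose $\gamma_j\in\Gamma$ with $(\gamma_j^{-1}v^-,\gamma_j^{-1}v^+)\in U_\infty\times V_j$. The $\gamma_j$ are distinct, and all the points $\gamma_jo$ lie within distance $1$ of $\sigma_v$. So one end point of $v$ is radial, a contradiction.
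\end{proof}

For Borel sets $A,B\subset SM$, $n\in\NN$ and $u\in SM$, put
\[
\tau_n(u)=\sup\Bigl\{t\ge0:\int_0^t\chi_A(g^su)\dd s\le n\Bigr\},\qquad
b_n(u)=\int_0^{\tau_n(u)}\chi_B(g^tu)\dd t .
\]
Thus $b_n(u)$ is the time that the orbit of $u$ spends in $B$ before its time in $A$ exceeds $n$. The value $\tau_n(u)=\infty$ is allowed.

\begin{lemma}\label{kac}
We have $\displaystyle\int_Ab_n\dd m_\Gamma\le n\,m_\Gamma(B)$.
\end{lemma}

\begin{proof}
By Fubini's theorem and the measure preserving substitution $w=g^tu$, the integral equals
\[
\int_B\ \int_0^\infty\chi_A(g^{-t}w)\;\chi_{[0,n]}\Bigl(\int_0^t\chi_A(g^{-s}w)\dd s\Bigr)\dd t\ \dd m_\Gamma(w).
\]
The integral over $t$ is the time that the backward orbit of $w$ spends in $A$ before this same time exceeds $n$. It is therefore at most $n$.
\end{proof}

\begin{proposition}\label{conservative}
Suppose that $\mu(\radlim)=1$, and let $A\subset SM$ be a Borel set. Then the forward orbit of almost every $u\in A$ spends infinite time in $A$. In particular the flow is completely conservative.
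\end{proposition}

\begin{proof}
Apply Lemma~\ref{kac} with $B$ running through a compact exhaustion of $SM$. For almost every $u\in A$, the number $b_n(u)$ is finite for all $n$ and all these $B$. If the forward orbit of such a $u=\bar v$ spends finite time in $A$, then $\tau_n(u)=\infty$ for some $n$, so it spends finite time in every compact set. By \eqref{radialtime} the point $v^+$ is not radial, and such vectors form a null set.
\end{proof}

\section{Ergodicity in the divergent case}\label{hopf}

Consider the box
\[
\widetilde Q=\{v(\xi,\eta,s):(\xi,\eta)\in\Sigma,\ |s|<1\}
\]
and its image $Q$ in $SM$. Both sets are open. By Lemma~\ref{ballmann}(a) the foot points of $\widetilde Q$ lie within distance $3$ of $o$. Hence $m_\Gamma(Q)<\infty$, and for any $v$ at most $C=\#\{\gamma:|\gamma|\le6\}$ elements of $\Gamma$ map $v$ into $\widetilde Q$. So \eqref{quotient} and \eqref{product} give, for every Borel function $\phi\ge0$ on $SM$,
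\begin{equation}\label{box}
\int_{\Sigma\times(-1,1)}\phi\bigl(\bar v(\xi,\eta,s)\bigr)\dd\mu(\xi)\dd\mu(\eta)\dd s\le C\int_Q\phi\dd m_\Gamma .
\end{equation}

\begin{lemma}\label{asymptotic}
Let $K\subset Q$ be compact and let $O\subset SM$ be an open set containing $K$. Let $v,w\in SX$ satisfy $v^+=w^+$ and $\bs_{v^+}(pv,pw)=0$. Then for all sufficiently large $t$,
\[
g^t\bar v\in K\ \Longrightarrow\ g^t\bar w\in O .
\]
\end{lemma}

\begin{proof}
Suppose that this fails along a sequence $t_n\to\infty$. After passing to a subsequence, there are $\gamma_n\in\Gamma$ with $\gamma_ng^{t_n}v\to u$ and $\bar u\in K$. We have $d(\sigma_v(t),\sigma_w(t))\le d(pv,pw)$ for $t\ge0$. So along a further subsequence $\gamma_ng^{t_n}w$ converges to a vector $u'$, and $d(\sigma_u(t),\sigma_{u'}(t))\le d(pv,pw)$ for all $t\in\RR$. Thus $u$ and $u'$ have the same end points. Since $\sigma_u$ is strong rank one, $u'=g^su$ for some $s$, and
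\[
s=\bs_{u^+}(pu,pu')=\lim_{n\to\infty}\bs_{v^+}(pg^{t_n}v,pg^{t_n}w)=0 .
\]
Hence $g^{t_n}\bar w\to\bar u\in O$, a contradiction.
\end{proof}

\begin{proposition}\label{ergodic}
If $\mu(\radlim)=1$, the flow is ergodic.
\end{proposition}

\begin{proof}
Let $E\subset SM$ be an invariant Borel set. Define $f$ on $\Sigma$ by $f(\xi,\eta)=\chi_E(\bar v(\xi,\eta,s))$, which does not depend on $s$.

\smallskip\noindent\emph{Step 1: $f$ is almost everywhere constant.}
Give $\Omega=U_\infty\times U_\infty\times V_\infty\times(-1,1)$ the measure $\rho=\mu\otimes\mu\otimes\mu\otimes\mathrm ds$. To a point $(\xi,\xi',\eta,s)\in\Omega$ we attach the vectors
\[
v=v(\xi,\eta,s),\qquad w=v(\xi',\eta,s).
\]
They satisfy the hypothesis of Lemma~\ref{asymptotic} in either order. Let $D\subset\Omega$ be the set where $f(\xi,\eta)\ne f(\xi',\eta)$. We show that $\rho(D)=0$.

Given $\varepsilon>0$, choose compact sets $K_1\subset Q\cap E$ and $K_0\subset Q\setminus E$ such that $B=Q\setminus(K_0\cup K_1)$ satisfies $m_\Gamma(B)<\varepsilon$. Define $\tau_n$ and $b_n$ with this $B$ and with $A=Q$.

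Fix a point of $D$. By Lemma~\ref{asymptotic} there is $t_0\ge0$ such that, for $t\ge t_0$ and $i\in\{0,1\}$, if one of the vectors $g^t\bar v$, $g^t\bar w$ lies in $K_i$, then the other lies in the open set $Q\setminus K_{1-i}$. The other vector cannot lie in $K_i$, since exactly one of the two belongs to $E$. So it lies in $B$. We conclude that
\begin{equation}\label{key}
\text{for $t\ge t_0$, if $g^t\bar v$ or $g^t\bar w$ lies in $Q$, then $g^t\bar v$ or $g^t\bar w$ lies in $B$.}
\end{equation}

By Proposition~\ref{conservative} and \eqref{box}, at almost every point of $D$ the time $T=\min\{\tau_n(\bar v),\tau_n(\bar w)\}$ is finite for all $n$. During $[0,T]$ one of the two orbits spends time $n$ in $Q$, so \eqref{key} gives
\[
n\le t_0+\int_0^T\bigl(\chi_B(g^t\bar v)+\chi_B(g^t\bar w)\bigr)\dd t\le t_0+b_n(\bar v)+b_n(\bar w).
\]
Thus $\liminf_n\frac1n\bigl(b_n(\bar v)+b_n(\bar w)\bigr)\ge1$ almost everywhere on $D$. By Fatou's lemma, \eqref{box} and Lemma~\ref{kac},
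\[
\rho(D)\le\liminf_{n\to\infty}\frac1n\int_\Omega\bigl(b_n(\bar v)+b_n(\bar w)\bigr)\dd\rho
\le\liminf_{n\to\infty}\frac{2C}n\int_Qb_n\dd m_\Gamma\le2C\varepsilon .
\]
As $\varepsilon$ is arbitrary, $f(\xi,\eta)=f(\xi',\eta)$ for almost all $(\xi,\xi',\eta)$.

The same argument applies with $h^{-1},V,U,-E$ in place of $h,U,V,E$, where $-E$ consists of the opposites of the vectors in $E$. It gives $f(\xi',\eta)=f(\xi',\eta')$ for almost all $(\xi',\eta,\eta')$. By Fubini's theorem, $f$ equals a constant $a$ outside a null set $Z\subset\Sigma$.

\smallskip\noindent\emph{Step 2: almost every orbit meets $Q$.}
The set $Q$ is a countable union of compact sets. By Proposition~\ref{conservative}, almost every vector of $Q$ returns to one of them at arbitrarily large times. Since $\mu(U_\infty)>0$, it follows from \eqref{box} that almost every $\eta\in V_\infty$ equals $v^+$ for some $v$ such that $\bar v$ has this property.

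Let $w\in SX$ be any vector with $w^+=\eta$, moved along its orbit so that $\bs_\eta(pv,pw)=0$. By Lemma~\ref{asymptotic} with $O=Q$, the orbit of $\bar w$ meets $Q$. As the translates of $V$ cover $\rand$, this conclusion holds for almost every $\eta\in\rand$ and every $w$ with $w^+=\eta$.

\smallskip
By Step 2, almost every $w\in SX$ has its pair of end points in $\Gamma\Sigma\setminus\Gamma Z$. For such $w$ we have $\chi_E(\bar w)=a$, so $E$ is null or conull.
\end{proof}

Step 2 also yields the following statement from \cite{LP}.

\begin{corollary}
If $\mu(\radlim)=1$, then $m_\Gamma$-almost every vector is tangent to a strong rank one geodesic.
\end{corollary}

We can now state the dichotomy in full. For $\delta=\delta(\Gamma)$ it is \cite[Theorem~7.2]{LP}, and it contains the Main Theorem.

\begin{theorem}\label{HTS}
Let $\Gamma$ be a non-elementary discrete group of isometries of a Hadamard manifold $X$, containing a strong rank one isometry. Let $(\mu_x)$ be a $\Gamma$-invariant conformal density of dimension $\delta\ge0$ with $\mu_o(\rand)=1$, and let $m_\Gamma$ be the associated measure on $SX/\Gamma$. Exactly one of the two cases below occurs, and within each case the four statements are equivalent.

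\smallskip\noindent Convergent case:
\begin{enumerate}
\item[(i)] $P(\delta)<\infty$.
\item[(ii)] $\mu_o(\radlim)=0$.
\item[(iii)] The geodesic flow is completely dissipative for $m_\Gamma$.
\item[(iv)] The geodesic flow is not ergodic for $m_\Gamma$.
\end{enumerate}
Divergent case:
\begin{enumerate}
\item[(i)] $P(\delta)=\infty$.
\item[(ii)] $\mu_o(\radlim)=1$.
\item[(iii)] The geodesic flow is completely conservative for $m_\Gamma$.
\item[(iv)] The geodesic flow is ergodic for $m_\Gamma$.
\end{enumerate}
\end{theorem}

\begin{proof}
In the convergent case (i) implies the other statements by Propositions~\ref{convergent} and~\ref{dissipative}. In the divergent case it does so by Propositions~\ref{divergent}, \ref{conservative} and~\ref{ergodic}. Since $m_\Gamma\ne0$, each statement in one list excludes its counterpart in the other. As one of the two statements (i) always holds, the converse implications follow.
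\end{proof}

\begin{thebibliography}{99}

\bibitem{BF} U.~Bader and A.~Furman, \emph{Some ergodic properties of metrics on hyperbolic groups}, arXiv:1707.02020.

\bibitem{Bal} W.~Ballmann, \emph{Lectures on Spaces of Nonpositive Curvature}, DMV Seminar 25, Birkh\"auser, Basel, 1995.

\bibitem{BCZZ} P.-L.~Blayac, R.~Canary, F.~Zhu and A.~Zimmer, \emph{Patterson--Sullivan theory for coarse cocycles}, arXiv:2404.09713.

\bibitem{Coud} Y.~Coud\`ene, \emph{The Hopf argument}, J. Mod. Dyn. \textbf{1} (2007), 147--153.

\bibitem{Cou1} R.~Coulon, \emph{Patterson--Sullivan theory for groups with a strongly contracting element}, arXiv:2206.07361.

\bibitem{Cou2} R.~Coulon, \emph{Ergodicity of the geodesic flow for groups with a contracting element}, arXiv:2303.01390.

\bibitem{EW} M.~Einsiedler and T.~Ward, \emph{Ergodic Theory with a View towards Number Theory}, Graduate Texts in Mathematics 259, Springer, London, 2011.

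\bibitem{Hopf} E.~Hopf, \emph{Ergodic theory and the geodesic flow on surfaces of constant negative curvature}, Bull. Amer. Math. Soc. \textbf{77} (1971), 863--877.

\bibitem{Kac} M.~Kac, \emph{On the notion of recurrence in discrete stochastic processes}, Bull. Amer. Math. Soc. \textbf{53} (1947), 1002--1010.

\bibitem{Kni} G.~Knieper, \emph{The uniqueness of the measure of maximal entropy for geodesic flows on rank $1$ manifolds}, Ann. of Math. (2) \textbf{148} (1998), 291--314.

\bibitem{Link} G.~Link, \emph{Hopf--Tsuji--Sullivan dichotomy for quotients of Hadamard spaces with a rank one isometry}, Discrete Contin. Dyn. Syst. \textbf{38} (2018); arXiv:1706.00402.

\bibitem{LP} G.~Link and J.-C.~Picaud, \emph{Ergodic geometry for non-elementary rank one manifolds}, Discrete Contin. Dyn. Syst. \textbf{36} (2016); arXiv:1508.05854.

\bibitem{MYJ} K.~Matsuzaki, Y.~Yabuki and J.~Jaerisch, \emph{Normalizer, divergence type, and Patterson measure for discrete groups of the Gromov hyperbolic space}, Groups Geom. Dyn. \textbf{14} (2020); arXiv:1511.02664.

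\bibitem{Pat} S.~J.~Patterson, \emph{The limit set of a Fuchsian group}, Acta Math. \textbf{136} (1976), 241--273.

\bibitem{Rob} T.~Roblin, \emph{Ergodicit\'e et \'equidistribution en courbure n\'egative}, M\'em. Soc. Math. Fr. (N.S.) \textbf{95} (2003).

\bibitem{Sul} D.~Sullivan, \emph{The density at infinity of a discrete group of hyperbolic motions}, Publ. Math. IH\'ES \textbf{50} (1979), 171--202.

\bibitem{Tsu} M.~Tsuji, \emph{Potential Theory in Modern Function Theory}, Maruzen, Tokyo, 1959.

\bibitem{Tuk} P.~Tukia, \emph{The Poincar\'e series and the conformal measure of conical and Myrberg limit points}, J. Anal. Math. \textbf{62} (1994), 241--259.

\bibitem{Yang} W.~Yang, \emph{Conformal dynamics at infinity for groups with contracting elements}, arXiv:2208.04861.

\end{thebibliography}

\end{document}
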